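\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\rd}{\,{\rm d}}

\begin{document}

\title[Half-space theorems]{Half-space theorems for $3$-dimensional minimal submanifolds with finite second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a properly immersed minimal hypersurface of $\R^4$ which is diffeomorphic to $\R^3$ and lies in a slab is a hyperplane. No bound on curvature or volume is assumed. The result follows from a theorem valid in every codimension: on a one-ended proper minimal $3$-fold with cubic volume growth and finite second Betti number, each non-constant coordinate grows in both directions at least like a power of the logarithm. For embedded hypersurfaces in a half-space of $\R^4$ with finite second Betti number, we show that bounded curvature implies finite total curvature, with no assumption on volume.

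\medskip
\noindent{\bf MSC 2020:} 53A10, 53C42, 31C12\\
{\bf Keywords:} Minimal hypersurface, half-space theorem, finite topology, Wiener criterion
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X:\Si\to\R^N$ be a proper minimal immersion of a connected, orientable $3$-manifold without boundary. A \emph{height function} of $\Si$ is a function $u=\langle X,e\rangle+c$, where $|e|=1$ and $c\in\R$. It satisfies
\[
\Delta u=0,\qquad |\na u|\le1\qquad\text{on }\Si .
\]
We say that $\Si$ has \emph{cubic volume growth} if, for some $\Theta<\infty$,
\begin{equation}\label{eq:cubic}
|\Si\cap B_R|\le\Theta R^3\qquad\text{for all }R>0.
\end{equation}
Here $B_R$ is the Euclidean ball about the origin, and volume is counted with multiplicity. We write $b_2(\Si)=\dim H_2(\Si;\R)$. This number is finite when $\Si$ has finite topology.

The half-space problem asks when a height function that is bounded on one side has to be constant. For proper minimal surfaces in $\R^3$ this is always so, by Hoffman--Meeks \cite{HM90}. Confinement to a half-space also underlies two later results of the surface theory. One is the theorem of Collin \cite{Col97}, by which a properly embedded minimal surface of finite topology with at least two ends has finite total curvature. The other is the one-sided curvature estimate of Colding--Minicozzi \cite{CM04} for embedded minimal disks.

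In $\R^4$ the half-space theorem is false, because the $3$-dimensional catenoid lies in a slab. Colding--Minicozzi \cite{CM26a} recently showed that confinement is still restrictive: a proper minimal hypersurface in a slab has Euclidean volume growth and obeys a weighted tilt estimate. Aryan--McWeeney \cite{AM26} then asked whether topology restores the half-space theorem in $\R^4$. They proved flatness for properly embedded hypersurfaces diffeomorphic to $\R^3$. To our knowledge, their theorems require bounded curvature in a slab, and both bounded curvature and cubic volume growth in a half-space.

We remove the curvature bound in the slab, and we show that in the half-space either one of the two hypotheses is enough. Our first main result needs neither embeddedness nor codimension one.

\begin{theorem}\label{thm:main}
Suppose that $\Si$ satisfies \eqref{eq:cubic} and $b_2(\Si)<\infty$. Let $u$ be a height function.
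\begin{enumerate}
\item If $u$ is bounded on one side on an end of $\Si$, then $u$ has a finite limit along that end.
\item If $\Si$ has one end and $u$ is not constant, then there are $\gamma=\gamma(\Theta)>0$ and $c>0$ such that, for all large $R$,
\begin{equation}\label{eq:growth}
\sup_{\Si\cap B_R}u\ge c(\log R)^\gamma,\qquad
\inf_{\Si\cap B_R}u\le-c(\log R)^\gamma .
\end{equation}
\end{enumerate}
\end{theorem}

Together with the volume bound of \cite{CM26a}, this settles the problem in a slab.

\begin{corollary}\label{cor:slab}
Let $N=4$, and suppose that $\Si$ has one end and $b_2(\Si)<\infty$. If $\Si$ lies in a slab, then it is a hyperplane. The same holds if $\Si$ lies in a half-space and has cubic volume growth.
\end{corollary}

The topological assumptions hold whenever $\Si$ is contractible. The following examples show the limits of Theorem \ref{thm:main} (2).
\begin{itemize}
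\item The $3$-dimensional catenoid has two ends and a bounded height function.
\item The product of the catenoid of $\R^3$ with a line has one end, $b_2=0$ and cubic volume growth. Its height grows like $\log R$, so \eqref{eq:growth} cannot hold with $\gamma>1$.
\item The product of the $3$-dimensional catenoid with a line has one end and finite topology, and it lies in a slab of $\R^5$. Thus the theorem fails in dimension four.
\item Morales \cite{Mor03} constructed a proper conformal minimal immersion $Y$ of the unit disk into $\R^3$. The map $(\zeta,s)\mapsto(Y(\zeta),\zeta,s)$ is a proper minimal embedding of an open $3$-cell into a slab of $\R^6$. Thus \eqref{eq:cubic} is needed in higher codimension.
\end{itemize}

Our second main result makes no assumption on volume.

\begin{theorem}\label{thm:half}
Let $\Si\subset\R^4$ be properly embedded, with bounded second fundamental form $A$ and $b_2(\Si)<\infty$. If $\Si$ lies in a half-space, then $\int_\Si|A|^3<\infty$. Moreover, $\Si$ is a hyperplane if it has one end, and a catenoid if it has two ends.
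\end{theorem}

Here ``properly embedded'' may be replaced by ``complete and embedded'', since Aryan--McWeeney--Tinaglia \cite{AMT26} proved properness under the same assumptions on $A$ and $b_2$.

As an application of the two theorems, we obtain a counterpart in $\R^4$ of Collin's theorem. In it, confinement is a conclusion.

\begin{corollary}\label{cor:ends}
Let $\Si\subset\R^4$ be properly embedded, with cubic volume growth, $b_2(\Si)<\infty$ and at least two ends. Then $\Si$ lies in a slab. If in addition $A$ is bounded, then $\int_\Si|A|^3<\infty$, and $\Si$ is a catenoid when it has exactly two ends.
\end{corollary}

We do not settle the half-space problem in $\R^4$ when both the curvature bound and the volume bound are absent. Remark \ref{rem:slabwise} shows that a one-ended counterexample with $b_2<\infty$ would have faster than cubic volume growth in every sublevel set of its height.

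\subsection{Idea of the proof}

Without a curvature bound, a minimal hypersurface in a slab may consist of several sheets joined by arbitrarily thin necks. We therefore avoid any description of the sheets and work only with level sets of $u$.

The topological assumption forces suitable level sets to contain a curve going to infinity. We compare two estimates for the energy $\mathcal E(R)$, the integral of $|\na u|^2$ over the part of $\Si\cap B_R$ where $u$ is near such a level. If $u$ is bounded below, the mean value inequality gives
\begin{equation}\label{eq:idea1}
\int_1^\infty\frac{\mathcal E(R)}{R^2}\rd R<\infty,
\end{equation}
which is an estimate of the same kind as the weighted tilt estimate of \cite{CM26a}. We then apply the mean value inequality to a bump function of $u$, with centers spread along the curve, and obtain
\begin{equation}\label{eq:idea2}
\mathcal E(R)\ge\frac{cR}{\log R}.
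\end{equation}
The two estimates are incompatible.

The mechanism is that of Wiener's test, by which a solid half-cylinder in $\R^3$ is not thin at infinity, although a half-line is polar (see \cite{IM65}). The curve must therefore be given a definite thickness. The bound $|\na u|\le1$ provides it, and this is why no curvature bound is needed. A related Liouville theorem for surfaces with quadratic area growth is proved in \cite{CM26b}.

For Theorem \ref{thm:half} we use the same argument on the lowest sheet of $\Si$ alone. That sheet is a graph, so it has cubic volume growth even if $\Si$ does not.

\medskip
\noindent\emph{Plan of the paper.} Section \ref{sec:2} contains the mean value inequality and the topological facts we use. Section \ref{sec:3} establishes \eqref{eq:idea1} and \eqref{eq:idea2} and proves Theorem \ref{thm:main}. Theorem \ref{thm:half} is proved in Section \ref{sec:4}, and Corollary \ref{cor:ends} in Section \ref{sec:5}.

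\section{Preliminaries}\label{sec:2}

We denote by $B_r(P)$ the open ball of $\R^N$ with center $P$ and radius $r$, and we put $B_r=B_r(0)$. For $M\subset\Si$ we abbreviate $M\cap X^{-1}(B_r(P))$ to $M\cap B_r(P)$. We call $M$ \emph{bounded} if $X(M)$ is bounded. By properness, this is the same as being relatively compact. The symbols $\na$ and $\Delta$ refer to the induced metric.

\subsection{The mean value inequality}

We use the following standard consequence of the first variation formula, see \cite[Chapter 1]{CM11}.

\begin{lemma}\label{lem:mv}
Let $\Om\subset\Si$ be open with $\p\Om\cap B_R(P)=\emptyset$, and let $f\ge0$ be locally $C^{1,1}$ on $\Si$. For $0<r<R$,
\begin{equation}\label{eq:mv}
\frac1{R^3}\int_{\Om\cap B_R(P)}f-\frac1{r^3}\int_{\Om\cap B_r(P)}f
\ge\frac12\int_r^R\frac1{s^4}\int_{\Om\cap B_s(P)}\bigl(s^2-|X-P|^2\bigr)\Delta f\rd s .
\end{equation}
\end{lemma}

Taking $f=1$ and $\Om=\Si$, and letting $R\to\infty$, we see that \eqref{eq:cubic} implies
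\begin{equation}\label{eq:allballs}
|\Si\cap B_r(P)|\le\Theta r^3\qquad\text{for all }P\in\R^N,\ r>0 .
\end{equation}

\subsection{Ends and level sets}

From now on $b_2(\Si)<\infty$. With real coefficients, Poincar\'e duality gives $H^1_c(\Si)\cong H_2(\Si)$. There is also the exact sequence
\begin{equation}\label{eq:exact}
0\to H^0(\Si)\to\varinjlim_K H^0(\Si\setminus K)\to H^1_c(\Si)\to H^1(\Si),
\end{equation}
where $K$ runs over the compact subsets of $\Si$. Hence $\Si$ has at most $b_2(\Si)+1$ ends.

Fix a regular value $R_0$ of $|X|$ so large that $\Si\cap B_{R_0}\ne\emptyset$ and each unbounded component of $\Si\setminus\overline B_{R_0}$ contains exactly one end. We refer to these components as the ends of $\Si$. An end $E$ then has the following property:
\begin{equation}\label{eq:oneend}
\text{if $M\subset E$ is open and unbounded and $\p M$ is bounded, then $E\setminus M$ is bounded.}
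\end{equation}

\begin{lemma}\label{lem:noinfty}
No height function tends to $+\infty$ along an end.
\end{lemma}

\begin{proof}
Suppose that $u\to+\infty$ along $E$. After adding a constant, $u\ge0$ on $E$. Since $\Delta|X|^2=6$, we have
\[
\Delta|X|^{-1}=-3|X|^{-3}\bigl(1-|\na|X||^2\bigr)\le0 .
\]
For $\varepsilon>0$, the function $|X|^{-1}+\varepsilon u$ is thus superharmonic on $E$ and tends to $+\infty$. It attains its minimum on $\p E$, so it is at least $1/R_0$. Letting $\varepsilon\to0$ gives $|X|\le R_0$ on $E$, which is false.
\end{proof}

\begin{lemma}\label{lem:top}
Let $u$ be a non-constant height function and let $t$ be a regular value of $u$.
\begin{enumerate}
\item The surface $\{u=t\}$ has at most $b_2(\Si)$ compact components.
\item If $\Si$ has one end, there is a compact connected set $K_0\subset\Si$, independent of $t$, which meets every compact component of $\{u=t\}$.
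\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_k$ be distinct compact components, oriented by $\na u$. Suppose that $\sum c_i[\Gamma_i]=0$ in $H_2(\Si)$, with some $c_i\ne0$. A $3$-chain bounding $\sum c_i\Gamma_i$ is a non-zero, compactly supported function which is locally constant on $\Si\setminus\bigcup\Gamma_i$. So some component of $\Si\setminus\bigcup\Gamma_i$ is bounded. By the maximum principle $u\equiv t$ there, which is impossible for a regular value. The classes $[\Gamma_i]$ are therefore linearly independent, and (1) follows.

If $\Si$ has one end, the last map in \eqref{eq:exact} is injective. This means that every non-zero class in $H_2(\Si)$ has non-zero intersection number with some loop. Since $H_2(\Si)$ is finite dimensional, finitely many loops suffice for all classes. Any compact connected set containing these loops can serve as $K_0$.
\end{proof}

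\section{Level sets of the height function}\label{sec:3}

\subsection{An estimate at one scale}

The next lemma is the source of \eqref{eq:idea2}.

\begin{lemma}\label{lem:scale}
Let $0<\rho\le R/2$, let $\Om\subset\Si$ be open with $\p\Om\cap B_{3R}=\emptyset$, and let $0\le f\in C^2(\Si)$. Assume that
\begin{enumerate}
\item[(a)] $f=1$ on a connected subset of $\Om$ that meets both $\{|X|\le R\}$ and $\{|X|\ge2R\}$;
\item[(b)] $\int_{\Om\cap B_{3R}}f\le R^3$;
\item[(c)] $\int_{\Om\cap B_s(P)}|\Delta f|\le s^3/\rho^2$ for all $P\in\R^N$ and $0<s\le\rho$.
\end{enumerate}
Then
\[
\int_{\Om\cap B_{3R}}|\Delta f|\ge\frac{R}{\log(R/\rho)} .
\]
\end{lemma}

\begin{proof}
For a ball $B$ put $\mu(B)=\int_{\Om\cap B}|\Delta f|$. By (a), for each integer $0\le j\le R/\rho$ there is $p_j\in\Om$ such that $f(p_j)=1$ and $P_j=X(p_j)$ satisfies $|P_j|=R+j\rho$. Note that $B_R(P_j)\subset B_{3R}$.

Apply \eqref{eq:mv} with center $P_j$ and let $r\to0$. The first average on the left is at most $1$ by (b), and the second has a limit which is at least $4\pi/3>4$. Hence
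\[
\int_0^R\frac{\mu(B_s(P_j))}{s^2}\rd s\ge6 .
\]
By (c), the range $0<s\le\rho$ contributes at most $1/2$. Therefore
\begin{equation}\label{eq:onepoint}
\int_\rho^R\frac{\mu(B_s(P_j))}{s^2}\rd s\ge5 .
\end{equation}

If $Y\in B_s(P_j)$, then $\bigl||Y|-R-j\rho\bigr|<s$. For $s\ge\rho$, a given $Y$ thus belongs to at most $2s/\rho+1\le3s/\rho$ of the balls $B_s(P_j)$. There are at least $R/\rho$ indices $j$, so summing \eqref{eq:onepoint} gives
\[
\frac{5R}{\rho}\le\int_\rho^R\frac{3s}{\rho}\,\frac{\mu(B_{3R})}{s^2}\rd s
=\frac3\rho\,\mu(B_{3R})\log\frac R\rho .
\]
The lemma follows.
\end{proof}

\subsection{Boundedness of level sets}

In the following proposition, the volume bound is required only on a part of $\Si$. This will matter in Section \ref{sec:4}.

\begin{proposition}\label{prop:key}
Let $u$ be a non-constant height function, let $T\in\R$, and let $K\subset\Si$ be compact. Let $M$ be a union of components of $\{u<T\}\setminus K$. Suppose that $u$ is bounded below on $M$ and that
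\begin{equation}\label{eq:Mvol}
|M\cap B_r(P)|\le\Theta r^3\qquad\text{for all }P\in\R^N,\ r>0 .
\end{equation}
Then $M\cap\{u=t\}$ is bounded for almost every $t<T$.
\end{proposition}

\begin{proof}
Fix a smooth $\zeta:\Si\to[0,1]$ which vanishes near $K$ and equals $1$ outside a compact set. Let $\mathcal F$ be the space of smooth functions on $\R$ that vanish on a neighborhood of $[T,\infty)$. For $\varphi\in\mathcal F$, define $f_\varphi=\zeta\,\varphi(u)$ on $M$ and $f_\varphi=0$ elsewhere.

Since $\p M\subset K\cup\{u=T\}$, the function $f_\varphi$ is smooth on $\Si$ and supported in $M$. Outside a compact set,
\[
\Delta f_\varphi=\varphi''(u)|\na u|^2\quad\text{on }M .
\]
As $u$ is bounded on $M$, both $f_\varphi$ and $\Delta f_\varphi$ are bounded. We put
\[
a_\varphi(R)=\frac1{R^3}\int_{\Si\cap B_R}f_\varphi .
\]

\smallskip
\noindent{\bf Step 1. For every $\varphi\in\mathcal F$, the limit of $a_\varphi(R)$ as $R\to\infty$ exists, and
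\begin{equation}\label{eq:finite}
\int_1^\infty\frac1{s^2}\int_{\Si\cap B_s}|\Delta f_\varphi|\rd s<\infty .
\end{equation}}

Each $\varphi\in\mathcal F$ is the difference of two convex members of $\mathcal F$. Indeed, choose $\psi\in\mathcal F$ with $\psi''\ge|\varphi''|$ and write $\varphi=(\varphi+\psi)-\psi$. So we may assume that $\varphi$ is convex, and hence non-negative.

The negative part of $\Delta f_\varphi$ then has compact support. For $1\le r<R$, Lemma \ref{lem:mv} yields
\[
a_\varphi(R)-a_\varphi(r)\ge\frac38\int_r^R\frac1{s^2}\int_{\Si\cap B_{s/2}}(\Delta f_\varphi)^+\rd s-\frac Cr .
\]
By \eqref{eq:Mvol}, $a_\varphi$ is bounded. The inequality shows that $\liminf a_\varphi\ge\limsup a_\varphi$, and it also gives \eqref{eq:finite}.

\smallskip
The map $\varphi\mapsto\lim a_\varphi$ is linear and positive. So there is a measure $\lambda$ on $(-\infty,T)$, of mass at most $\Theta$, such that
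\[
\lim_{R\to\infty}a_\varphi(R)=\int\varphi\rd\lambda\qquad\text{for all }\varphi\in C_c^\infty(-\infty,T).
\]

\smallskip
\noindent{\bf Step 2. If $t<T$ and $\lambda(\{t\})=0$, then every connected subset of $M\cap\{u=t\}$ is bounded.}

Suppose that there is an unbounded connected subset. Choose $\varphi\in C_c^\infty(-\infty,T)$ with
\[
0\le\varphi\le1,\qquad\varphi(t)=1,\qquad\int\varphi\rd\lambda<\frac1{27},
\]
and let $f=f_\varphi$. For large $R$, the connected subset contains a point with $|X|=s$ for each $s\in[R,2R]$, and $f=1$ at these points. This is all that the proof of Lemma \ref{lem:scale} uses from (a). With $\Om=\Si$, condition (b) holds for large $R$ by the choice of $\varphi$. Condition (c) holds with a fixed $\rho>0$, by \eqref{eq:Mvol} and the boundedness of $\Delta f$. We conclude that
\[
\int_{\Si\cap B_{3R}}|\Delta f|\ge\frac R{\log(R/\rho)}\qquad\text{for all large }R .
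\]
This contradicts \eqref{eq:finite}, because $\int^\infty\frac{{\rm d}R}{R\log R}$ diverges.

\smallskip
\noindent{\bf Step 3. Conclusion.}

Almost every $t<T$ is a regular value of $u$ with $\lambda(\{t\})=0$. Fix such a $t$. Let $R_1$ be a regular value of $|X|$ on $\{u=t\}$ with $X(K)\subset B_{R_1}$. Then
\[
\Gamma=M\cap\{u=t\}\cap\{|X|\ge R_1\}
\]
is a surface with compact boundary, and it is closed in $\Si$. By Step 2 its components are compact. Only finitely many of them have non-empty boundary. Each of the others is a compact component of $\{u=t\}$, and Lemma \ref{lem:top} (1) bounds their number. Hence $\Gamma$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
We may assume that $u$ is non-constant and bounded below on the end $E$. Let $a$ and $b$ be its lower and upper limits along $E$. By Lemma \ref{lem:noinfty}, $a$ is finite. Suppose that $a<b$, and choose $T\in(a,b)$.

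By \eqref{eq:allballs}, Proposition \ref{prop:key} applies to $K=\Si\cap\overline B_{R_0}$ and $M=E\cap\{u<T\}$. It provides $t\in(a,T)$ for which $E\cap\{u=t\}$ is bounded. The open set $E\cap\{u<t\}$ is unbounded and has bounded boundary. By \eqref{eq:oneend}, $u<t$ on $E$ outside a bounded set. This contradicts $b>t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
It is enough to prove the first inequality in \eqref{eq:growth}, since $-u$ is also a height function. Let $K_0$ be given by Lemma \ref{lem:top} (2), and normalize $u$ so that $\max_{K_0}u=0$. Fix $R_1$ with $X(K_0)\subset B_{R_1}$. For $R\ge R_1$, let $\Si_R$ be the component of $\Si\cap B_R$ containing $K_0$, and put
\[
m(R)=\sup_{\Si_R}u,\qquad I(R)=\frac1{R^3}\int_{\Si_R}u_+^2 .
\]
By the strong maximum principle and unique continuation, $m(R)\ge m(R_1)>0$. Thus
\begin{equation}\label{eq:Im}
0<I(R)\le\Theta\,m(R)^2 .
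\end{equation}
Below, $C_1$ and $c_1,c_2,c_3$ are positive constants depending only on $\Theta$.

\smallskip
\noindent{\bf Step 1. For all large $R$,
\begin{equation}\label{eq:energy}
\int_{\Si_{3R}}|\na u_+|^2\ge c_1\,m(R)^2\,\frac R{\log R}.
\end{equation}}

Divide $(0,m(R))$ into $\lceil27\Theta\rceil$ open intervals of equal length. By \eqref{eq:cubic}, one of them, say $J$, satisfies
\[
|\Si_{3R}\cap\{u\in J\}|\le R^3 .
\]
Take $\varphi\in C_c^\infty(J)$ with $0\le\varphi\le1$, with $\varphi=1$ on the middle third of $J$, and with $|\varphi''|\le C_1m(R)^{-2}$. The function $f=\varphi(u)$ satisfies
\begin{equation}\label{eq:lapf}
|\Delta f|\le C_1m(R)^{-2}|\na u_+|^2\le C_1m(R_1)^{-2}.
\end{equation}

We check the assumptions of Lemma \ref{lem:scale} with $\Om=\Si_{3R}$. Condition (b) holds by the choice of $J$. By \eqref{eq:allballs} and \eqref{eq:lapf}, condition (c) holds with $\rho=m(R_1)/\sqrt{C_1\Theta}$, which does not depend on $R$.

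For (a), let $t$ be a regular value of $u$ in the middle third of $J$. Since $\Si_R$ is connected, it contains a point $p$ with $u(p)=t$. The component of $\{u=t\}$ through $p$ misses $K_0$, because $t>0$. By Lemma \ref{lem:top} (2) it is unbounded. Follow a path in this component from $p$ until it first reaches $\{|X|=2R\}$. This path lies in $\Si_{3R}$, and $f=1$ on it.

Lemma \ref{lem:scale} and \eqref{eq:lapf} now give \eqref{eq:energy}, as soon as $R\ge2\rho$ and $\log(R/\rho)\le2\log R$.

\smallskip
\noindent{\bf Step 2. We iterate over scales.}

The function $u_+^2$ is locally $C^{1,1}$, with $\Delta u_+^2=2|\na u_+|^2$. Apply Lemma \ref{lem:mv} to it on $\Om=\Si_{8R}$, between the radii $R$ and $8R$. For $4R\le s\le8R$ we have $s^2-|X|^2\ge7R^2$ on $\Si_{3R}$. Using \eqref{eq:energy} and \eqref{eq:Im}, we obtain
\[
I(8R)\ge I(R)+\frac{c_2}R\int_{\Si_{3R}}|\na u_+|^2\ge\Bigl(1+\frac{c_3}{\log R}\Bigr)I(R)
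\]
for all large $R$. In particular $I(8^{k+1})\ge(1+\frac{c_3}{3k})I(8^k)$ for large $k$. It follows that $I(8^k)\ge c\,k^{c_3/4}$ for some $c>0$ and all large $k$. Since $m$ is non-decreasing, \eqref{eq:Im} gives \eqref{eq:growth} with $\gamma=c_3/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slab}]
By \cite{CM26a}, a properly immersed minimal hypersurface in a slab of $\R^4$ satisfies \eqref{eq:cubic}. In both cases of the corollary, Theorem \ref{thm:main} (2) therefore shows that a height function is constant. Then $X$ is a proper local isometry into a hyperplane, hence a covering map, hence an isometry onto it.
\end{proof}

\begin{remark}\label{rem:slabwise}
Suppose that $\Si$ has one end and that $u$ is a non-constant height function which is bounded below. Then
\[
\lim_{R\to\infty}R^{-3}|\{u<T'\}\cap B_R|=\infty\qquad\text{for every }T'>\inf u .
\]
Suppose instead that the lower limit is finite for some $T'$. Apply Lemma \ref{lem:mv} to the bounded subharmonic function $(T'-u)_+^2$, and let $R\to\infty$ along a suitable sequence. This gives \eqref{eq:Mvol} for $M=\{u<T\}$, for each $T<T'$. By Proposition \ref{prop:key}, some level set $\{u=t\}$ with $\inf u<t<\sup u$ is bounded. As $\Si$ has one end, $\{u<t\}$ or $\{u>t\}$ is bounded. This contradicts the maximum principle.
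\end{remark}

\section{Hypersurfaces of bounded curvature in a half-space}\label{sec:4}

In this section we write the points of $\R^4$ as $(x,x_4)$, with $x\in\R^3$.

\begin{proof}[Proof of Theorem \ref{thm:half}]
We may assume that $x_4$ is non-constant and bounded below on $\Si$. Let $\Lambda=\sup|A|$, and let $E$ be an end. By Lemma \ref{lem:noinfty}, the lower limit $a$ of $x_4$ along $E$ is finite. Put $u=x_4-a$.

\smallskip
\noindent{\bf Step 1. The low part of $E$ is locally a graph.}

Let $\delta\in(0,1)$ be small, depending only on $\Lambda$. Choose $R_1>R_0+1$ such that $u>-\delta$ on $E\cap\{|x|>R_1-1\}$, and define
\[
U=E\cap\{|x|>R_1,\ u<\delta\}.
\]
Let $p\in U$. The intrinsic unit ball about $p$ lies in $E$, and on it $u>-\delta$ and $|\na^2u|\le\Lambda$. Follow the geodesic from $p$ in the direction of $-\na u$ for length $\sqrt\delta$. Taylor's formula gives
\[
|\na u(p)|\le\Bigl(2+\frac\Lambda2\Bigr)\sqrt\delta .
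\]
So if $\delta$ is small, there is $r_0=r_0(\Lambda)>0$ with the following property. Every $p\in U$ lies on a graph $G_p\subset E$, with gradient at most $1$, over the ball of radius $r_0$ about $x(p)$. As $\Si$ is embedded, two such graphs either coincide or are strictly ordered over the intersection of their domains.

\smallskip
\noindent{\bf Step 2. Proposition \ref{prop:key} applies to the lowest sheet.}

Let $M$ be the set of $p\in U$ such that no point of $E$ lies vertically below $p$. Note that any point of $E$ vertically below a point of $U$ belongs to $U$.

We claim that $M$ is open and closed in $U$. If $p\in U\setminus M$, there is $q\in U$ below $p$. Then $G_q$ lies below $G_p$, so a neighborhood of $p$ misses $M$. Now let $p\in M$, and suppose that some $p'\in G_p\cap U$ has a point $q\in U$ below it. Then $G_q$ is defined over $x(p)$ and passes below $p$, which is impossible. This proves the claim.

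The set
\[
K=(\Si\cap\overline B_{R_0})\cup\bigl(\overline E\cap\{|x|\le R_1,\ u\le\delta\}\bigr)
\]
is compact, and $M$ is a union of components of $\{u<\delta\}\setminus K$. Also $M$ is a graph over an open subset of $\R^3$, with gradient at most $1$, so it satisfies \eqref{eq:Mvol}. By Proposition \ref{prop:key}, there are $t\in(0,\delta)$ and $R_2>R_1$ with
\begin{equation}\label{eq:level}
M\cap\{u=t\}\subset\{|x|<R_2\}.
\end{equation}

\smallskip
\noindent{\bf Step 3. Outside a bounded set, $E$ is the graph of a bounded function.}

Let $M'=M\cap\{u<t,\ |x|>R_2\}$, and let $D\subset\{|x|>R_2\}$ be its projection to $\R^3$. The set $D$ is open by Step 1. It is relatively closed by properness and \eqref{eq:level}.

It is also non-empty. Indeed, the lower limit of $u$ along $E$ is zero, so there are points of $E$ with $u<t$ and $|x|>R_2$. The lowest point of $E$ on the vertical line through such a point belongs to $M'$.

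Since $\{|x|>R_2\}$ is connected, it equals $D$. Thus $M'$ is the graph of a bounded solution $w$ of the minimal surface equation on $\{|x|>R_2\}$, with $|Dw|\le1$. By \eqref{eq:oneend}, $E\setminus M'$ is bounded.

\smallskip
\noindent{\bf Step 4. Conclusion.}

Interior estimates for uniformly elliptic equations give $|Dw|\le C|x|^{-1}$ and $|D^2w|\le C|x|^{-2}$ for large $|x|$. Hence $\int_E|A|^3<\infty$. There are finitely many ends, so $\Si$ has finite total curvature and cubic volume growth.

If $\Si$ has one end, it is a hyperplane by Corollary \ref{cor:slab}. In general, each end is a minimal graph of bounded slope over the exterior of a ball, so it is regular at infinity in the sense of Schoen \cite{Sch83}. By \cite[Theorem 3]{Sch83}, a complete connected minimal hypersurface which is regular at infinity and has two ends is a catenoid.
\end{proof}

\section{Hypersurfaces with more than one end}\label{sec:5}

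To prove Corollary \ref{cor:ends}, we place a stable hypersurface between two ends. For surfaces in $\R^3$ this construction is classical, see \cite{HM90,FM97}.

\begin{lemma}\label{lem:barrier}
Let $\Si\subset\R^4$ be properly embedded with cubic volume growth, and let $E_1,E_2$ be distinct ends. Then there is a height function which is bounded on one side on $E_1$ and bounded on one side on $E_2$.
\end{lemma}

\begin{proof}
The domain $V=\R^4\setminus\overline B_{R_0}$ is simply connected, so each $E_i$ divides it into two components. Let $\Om_1$ be the component of $V\setminus E_1$ that misses $E_2$, and define $\Om_2$ symmetrically. The closures of $\Om_1$ and $\Om_2$ in $V$ are disjoint.

For $R>R_0$, minimize the perimeter in $B_{2R}$ among the sets $G$ with
\[
\Om_1\subset G\subset V\setminus\Om_2,\qquad G\setminus B_R=\Om_1\setminus B_R .
\]
Let $S_R$ be the boundary of a minimizer in $V\cap B_R$. It is of class $C^{1,1}$, and it is smooth and minimal away from $E_1\cup E_2$ (see \cite[Theorem 1.3]{HI01}). At almost every contact point its mean curvature equals that of $E_1\cup E_2$, which is zero. So $S_R$ is a smooth minimal hypersurface. Each of its components is either disjoint from $E_1\cup E_2$, or contained in it and minimizing on one side. In both cases it is stable.

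Comparing $G$ with $(G\setminus B_r)\cup\Om_1$ gives, for almost every $r\in(R_0,R)$,
\[
|S_R\cap B_r|\le|E_1\cap B_r|+Cr^3\le C'r^3 .
\]
Moreover, $S_R$ meets $\p B_r$ for every $r\in(R_0,R)$, because this sphere meets both $E_1$ and $E_2$.

Let $R\to\infty$ and use the curvature estimate of Schoen--Simon--Yau \cite{SSY75}. A subsequence converges to an unbounded, properly embedded, stable minimal hypersurface $S\subset V\setminus(\Om_1\cup\Om_2)$. It has cubic volume growth, and $|A_S|\le C/|X|$ near infinity.

The tangent cones of $S$ at infinity are therefore stable and smooth away from the origin. By \cite{Sim68} they are hyperplanes. Since $\mathbb S^2$ is simply connected, each end of $S$ converges to such a hyperplane with multiplicity one. By uniqueness of the tangent cone at infinity \cite{Sim85}, the end is a graph with slope tending to zero. By \cite{Sch83} it is regular at infinity. Hence $S$ contains the graph $S'$ of a bounded function over the exterior of a ball in a hyperplane $\Pi$.

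Locally $S'$ lies on one side of $E_i$. By the strong maximum principle, either $S'\subset E_i$ or $S'\cap E_i=\emptyset$. In the first case, $E_i$ coincides with $S'$ outside a bounded set. In the second, $E_i$ lies on one side of $S'$ outside a bounded set, by \eqref{eq:oneend}. In both cases the height above $\Pi$ is bounded on one side on $E_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ends}]
Fix an end $E_1$. By Lemma \ref{lem:barrier} and Theorem \ref{thm:main} (1), each other end lies in a common slab with $E_1$.

All these slabs are parallel. Otherwise $E_1$ would stay within a bounded distance of a $2$-plane, and \eqref{eq:allballs} would give $|E_1\cap B_R|\le CR^2$. But the monotonicity formula, applied at a point of $E_1\cap\p B_{R/2}$, gives $|E_1\cap B_R|\ge cR^3$ for large $R$.

Since there are finitely many ends, $\Si$ lies in a slab. The remaining assertions follow from Theorem \ref{thm:half}.
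\end{proof}

\end{document}
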